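\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sj}{\mathsf j}
\newcommand{\lt}{\blacktriangleleft}
\newcommand{\rt}{\blacktriangleright}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[One-step decoupling for the critical 2D SHF]
{Logarithmic intermittency of the critical 2D SHF\\ by one-step decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

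\begin{abstract}
The critical two-dimensional stochastic heat flow (SHF) is a singular random
measure. Ganguly and Nam showed that, almost surely, the number of balls of
radius $\e$ needed to capture its mass in a square, up to a vanishing error, is
$\e^{-2}(\log\e^{-1})^{-1/2+o(1)}$. We give a short proof of their theorem
which uses only the defining properties of the flow. The key ingredient is a
second moment computation: cutting the flow at a single small time writes the
mass of a small ball as a product of two independent factors, with an additive
error that is small in $L^2$. The resulting linear recursion controls the
moments of order slightly below and slightly above one at the same time. No
decoupling expansion, large deviation estimate, Gaussian inequality or polymer
approximation is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

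Consider the stochastic heat equation
\[
 \partial_t Z=\tfrac12\Delta Z+\beta\,\dot W Z,\qquad t>0,\quad x\in\R^2,
\]
driven by a space-time white noise $\dot W$. In the plane it has a meaning only
after the noise is regularized, for instance by passing to a lattice directed
polymer, and $\beta$ is sent to zero at a logarithmic rate. On this scale there
is a transition from weak to strong disorder \cite{CSZ17}, whose critical window
already appears in \cite{BC}. Caravenna, Sun and Zygouras \cite{CSZ23} proved
that in this window the polymer partition functions converge to a family
$\sZ^\vartheta_{s,t}(dx,dy)$ of random measures on $\R^2\times\R^2$, with a
parameter $\vartheta\in\R$. This is the critical 2D stochastic heat flow (SHF).
We work with its axiomatic description, due to Tsai \cite{Tsai}.

\head{Intermittency in random measures.}
Gaussian multiplicative chaos is carried by the points where the underlying
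field is exceptionally large \cite{DS}. One expects a similar picture for the
SHF, which is singular with respect to Lebesgue measure \cite{CSZ25}. The
question is how high its peaks are and how many of them there are.

\head{Growth of moments.}
The third moment of the SHF was computed in \cite{CSZ19} and all integer moments
in \cite{GQT}. Liu and Zygouras \cite{LZ} showed that the average of the SHF over
an $\e$-ball has $h$-th moment $(\log\e^{-1})^{h(h-1)/2+o(1)}$ for integers
$h\ge2$. Orders $h\in(0,1)$ were studied in \cite{Huang,BTZ}. Liu and Xie
\cite{LX} then determined the moments of all real orders up to constants. Their
upper bound for $h\in(1,2)$ comes from a Gaussian convexity inequality, applied
to the approximating polymers. Their upper bound for $h\in(0,1)$ comes from a
separate bootstrap argument built on the geometric decomposition of \cite{GT}.

\head{Probabilistic developments.}
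Gu and Tsai \cite{GT} proved a central limit theorem for the logarithm of the
small-ball average. They compared the average with a product of independent
factors, as Cosco and Donadini \cite{CD} had done below criticality, and
controlled the difference by an expansion over collections of time intervals.
Ganguly and Nam \cite{GN} obtained Theorem~\ref{thm:main} below by estimating
this expansion conditionally on an upper-tail event, which required sharp large
deviations and bounds on conditional densities. Liu and Xie
\cite[Remark~1.11]{LX} observed that the main estimate of \cite{GN} also follows
from their moment bounds near $h=1$. Theirs is the shortest earlier route to the
theorem that we know of. The purpose of this paper is to reach these moment
bounds by one elementary argument, valid on both sides of $h=1$.

\subsection{Main result}
Fix $\vartheta\in\R$ and drop it from the notation. As in \cite{GT,GN}, write
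\[
 f\lt A\rt g:=\int f(x)\,A(dx,dy)\,g(y).
\]
Let $\mu(dx):=\sZ_{0,1}(dx,\R^2)$ be the point-to-plane measure, and let
$\sQ:=[0,1]^2$.

\begin{theorem}[{\cite[Theorem 1.1]{GN}}]\label{thm:main}
Let $\xi\in(0,1/10)$. On an event of probability one, both of the following hold.
\begin{enumerate}
\item[(i)] For each $\e\in(0,1/2)$ one can choose a family $\mathcal B_\e$ of at
most $\e^{-2}(\log\e^{-1})^{-1/2+\xi}$ balls of radius $\e$, in such a way that
\[
 \lim_{\e\to0}\ \mu\Big(\sQ\setminus\bigcup_{B\in\mathcal B_\e}B\Big)=0 .
\]
\item[(ii)] With $\mathcal C$ ranging over all unions of at most
$\e^{-2}(\log\e^{-1})^{-1/2-\xi}$ balls of radius $\e$,
\[
 \lim_{\e\to0}\ \sup_{\mathcal C}\ \mu(\mathcal C\cap\sQ)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
About the SHF we assume only what is listed in Section~\ref{sec:shf}:
independent increments, the Chapman--Kolmogorov identity, translation
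invariance, and the formulas for the first four moments. Every estimate is
proved below.
\end{remark}

\subsection{Idea of the proof}
Let $p_t$ be the heat kernel and put $X_{s,t}:=p_s\lt\sZ_{s,t}\rt1$. The average
of $\mu$ at scale $\sqrt r$ has the law of $X_{r,1+r}$. Cut the flow at a time
$t\in(r,T)$ and write
\begin{equation}\label{eq:cut}
 X_{r,T}=X_{r,t}\,X_{t,T}+R .
\end{equation}
The two factors are independent. The error $R$ is what one gets by running the
flow on $[t,T]$ from the signed initial condition
\[
 (p_r\lt\sZ_{r,t})-X_{r,t}\,p_t ,
\]
which has total mass zero. For an initial condition $f$, the variance produced
by the flow is at most a constant times $\int_0^\infty\|p_\sigma*f\|_2^2\,d\sigma$.
This integral diverges logarithmically unless $f$ has mass zero, and that
divergence is the reason why $\E X_{t,T}^2$ is of order $\log t^{-1}$. For our
initial condition it is absent. A Gaussian integral then shows that
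$\E R^2=O(1/\log t^{-1})$ whenever $\log r^{-1}$ and $\log t^{-1}$ are comparable.

We apply \eqref{eq:cut} along the times $t_k=e^{-k^4}$. These are far enough
apart for the errors, of size $k^{-2}$, to be summable. They are also close
enough for the factor $X_{t_k,t_{k-1}}$ to be concentrated near $1$, with
variance about $4/k$, so that its $h$-th moment is about $1+2h(h-1)/k$.
Independence and the triangle inequality now give
$\E X_{t_n,T}^h\le Cn^{2h(h-1)}$. Markov's inequality with $h=1\pm\xi/2$ finishes
the proof.

The splitting \eqref{eq:cut} is due to Gu and Tsai: it is the first line of the
proof of \cite[Proposition~2.1]{GT}, where $R$ is then expanded over all later
scales. What we add is the direct bound on the unexpanded error
(Proposition~\ref{prop:dec}) and its use in a recursion, which makes the
expansion unnecessary. The moment bound that results
(Proposition~\ref{prop:mom}) is not new as a statement; see
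\cite[Theorem~1.8]{LX}. The passage from moments to mass concentration is that of
\cite[Remark~1.11]{LX}, and the final covering argument follows \cite{GN}, with
grid squares in place of smoothed densities.

\section{Key intermediate statements}

\subsection{Critical 2D SHF}\label{sec:shf}
Let $p_t(x)=p(t,x):=(2\pi t)^{-1}e^{-|x|^2/2t}$ and $P_tf:=p_t*f$. We use the
normalization of \cite{Tsai}, which is also that of \cite[Section~2.1]{GT} and
\cite[Section~2.1]{GN}. Properties (1), (2) and (4) below belong to the
definition of the SHF in \cite{Tsai}. For (3), see \cite[Theorem~1.2]{CSZ23} and
\cite[Corollary~1.6]{Tsai}.

\begin{enumerate}
\item For $s<t<u$, the random measures $\sZ_{s,t}$ and $\sZ_{t,u}$ are independent.
\item For $s<t<u$, the measures
\[
 (\sZ_{s,t}\bullet_\delta\sZ_{t,u})(dx,dx'):=
 \int_{y,y'}\sZ_{s,t}(dx,dy)\,p_\delta(y-y')\,\sZ_{t,u}(dy',dx')
\]
converge to $\sZ_{s,u}$ as $\delta\to0$, vaguely in probability.
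\item The law of the flow is invariant under translations of time and space.
\item $\E\sZ_{s,t}(dx,dy)=p_{t-s}(y-x)\,dx\,dy$. For $n=2,3,4$, the measure
$\E\sZ_{s,t}^{\otimes n}$ is the kernel of the $n$-particle delta-Bose semigroup
at time $t-s$.
\end{enumerate}

We need two instances of the explicit formula for the kernels in (4); see
\cite[Theorem~1.1]{GQT} and \cite[Section~2.1]{Tsai}. Set
\[
 \sj(t):=\int_0^\infty\frac{t^{u-1}e^{\vartheta u}}{\Gamma(u)}\,du,
 \qquad J(t):=\int_0^t\sj(s)\,ds .
\]

\head{The variance.}
For $f\in L^1\cap L^\infty$ and bounded $g$, of arbitrary signs,
\begin{equation}\label{eq:var}
 \Var(f\lt\sZ_{s,t}\rt g)=4\pi\!\!\iint\limits_{s<a<b<t}\!\!\sj(b-a)
 \iint(P_{a-s}f)(x)^2\,p_{\frac{b-a}2}(y-x)\,(P_{t-b}g)(y)^2\,dx\,dy\,da\,db .
\end{equation}
Taking first $g=1$, and then $f=p_s$ with $p_a^2=p_{a/2}/(4\pi a)$, we get
\begin{align}
 \Var(f\lt\sZ_{s,t}\rt1)&=4\pi\int_s^t\|P_{a-s}f\|_2^2\,J(t-a)\,da,
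 \label{eq:var1}\\
 \Var(p_s\lt\sZ_{s,t}\rt g)&=\iint_{s<a<b<t}\frac{\sj(b-a)}{a}
 \int p_{b/2}(y)\,(P_{t-b}g)(y)^2\,dy\,da\,db .
 \label{eq:var2}
\end{align}

\head{Collision diagrams.}
A \emph{diagram} on $\{1,\dots,n\}$ is a sequence
$\alpha=(\alpha_1,\dots,\alpha_m)$ of two-element subsets, with $m\ge1$ and
$\alpha_k\ne\alpha_{k-1}$. For $i\in\alpha_k$, let $k(i)$ be the largest $l<k$
such that $i\in\alpha_l$, and $k(i)=0$ if there is none. For $0<r<t$ and $n\le4$,
\begin{equation}\label{eq:diag}
 \E(p_r\lt\sZ_{r,t}\rt1)^n=1+\sum_\alpha w(\alpha),
\end{equation}
where the sum is over diagrams on $\{1,\dots,n\}$ and
\begin{equation}\label{eq:weight}
 w(\alpha):=\int\prod_{k=1}^m\Big[4\pi\,\sj(b_k-a_k)\,
 p\big(\tfrac{b_k-a_k}2,\,y_k-x_k\big)
 \prod_{i\in\alpha_k}p\big(a_k-b_{k(i)},\,x_k-y_{k(i)}\big)\Big].
\end{equation}
Here $b_0=0$ and $y_0=0$, and the integral is over
$r<a_1<b_1<\dots<a_m<b_m<t$ and $x_k,y_k\in\R^2$. This is the delta-Bose kernel
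tested against $p_r^{\otimes n}$ and $1$, with consecutive heat kernels of each
particle merged; compare \cite[Section~2]{LZ}.

\subsection{Key notations}
The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on
$\vartheta$. For $0<s<t$ define
\[
 X_{s,t}:=p_s\lt\sZ_{s,t}\rt1 .
\]
This variable is nonnegative and has mean one, and \eqref{eq:var2} gives
\begin{equation}\label{eq:varX}
 \Var X_{s,t}=\int_s^tJ(t-a)\,\frac{da}{a}.
\end{equation}
The function $c(u):=e^{\vartheta u}/\Gamma(u+1)$ is smooth on $[0,\infty)$, decays
faster than any exponential, and has $c(0)=1$. In particular $c(u)\le C$ and
$|c(u)-1|\le Cu$. Since $t\,\sj(t)=\int_0^\infty u\,t^uc(u)\,du$ and
$J(t)=\int_0^\infty t^uc(u)\,du$, we obtain $J(2)<\infty$ and
\begin{equation}\label{eq:j}
 \sj(t)\le\frac{C}{t(\log t^{-1})^2},\qquad
 J(t)=\frac1{\log t^{-1}}+O\Big(\frac1{(\log t^{-1})^2}\Big),
 \qquad 0<t\le e^{-1}.
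\end{equation}
The time scales of the recursion, and the spatial scales of the covering, are
\[
 t_k:=e^{-k^4},\qquad \lambda_m:=16^m,\qquad
 \delta_m:=e^{-\lambda_m/2}=\sqrt{t_{2^m}},\qquad k,m\ge1 .
\]

\subsection{Intermediate propositions}
The first statement is the main estimate of the paper.

\begin{proposition}[One-step decoupling]\label{prop:dec}
For $0<r<t\le e^{-1}$ and $t<T\le2$,
\[
 \E\big[(X_{r,T}-X_{r,t}X_{t,T})^2\big]\le C\,\frac{\log r^{-1}}{(\log t^{-1})^2}.
\]
\end{proposition}

Iterating it gives moment bounds on both sides of $h=1$.

\begin{proposition}[Moments near one]\label{prop:mom}
For $h\in[3/4,2]$, $T\in[1,2]$ and $n\ge1$,
\[
 \E X_{t_n,T}^h\le C\,(\log t_n^{-1})^{h(h-1)/2}.
\]
\end{proposition}

These bounds locate the level set that carries the mass.

\begin{proposition}[Mass concentration]\label{prop:mass}
Let $m\ge1$ and $\zeta\in(0,1/4]$. Let $D$ be a square of side $\delta_m$, and put
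$\rho:=\delta_m^{-2}\mu(D)$. Then
\[
 \E\big[\rho\,\mathbf 1_{\{\rho<\lambda_m^{1/2-\zeta}\}}\big]
 +\E\big[\rho\,\mathbf 1_{\{\rho>\lambda_m^{1/2+\zeta}\}}\big]
 \le C\lambda_m^{-\zeta^2/2}.
\]
\end{proposition}

\subsection{Organization of the article}
Section~\ref{sec:err} proves Proposition~\ref{prop:dec} and estimates the moments
of a single block. Section~\ref{sec:rec} deduces Propositions~\ref{prop:mom}
and~\ref{prop:mass}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cov}.

\section{Decoupling error and block moments}\label{sec:err}

\subsection{$L^2$ bound on the error}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
For $\sigma>0$ and $z\in\R^2$ define
\[
 g_{\sigma,z}(y):=p_\sigma(z-y)-p_{t+\sigma}(z),\qquad
 f_\sigma(z):=p_r\lt\sZ_{r,t}\rt g_{\sigma,z}.
\]
In other words, $f_\sigma=P_\sigma\nu-X_{r,t}\,p_{t+\sigma}$, where
$\nu(dy):=\int_x p_r(x)\,\sZ_{r,t}(dx,dy)$ has total mass $X_{r,t}<\infty$. Hence,
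almost surely,
\begin{equation}\label{eq:f}
 f_\sigma\in L^1\cap L^\infty,\qquad \int f_\sigma=0,\qquad
 P_sf_\sigma=f_{s+\sigma}.
\end{equation}

\head{Step 1. Averaging over the flow after time $t$.}
Let $R:=X_{r,T}-X_{r,t}X_{t,T}$ and
\[
 R^\delta:=f_\delta\lt\sZ_{t,T}\rt1
 =p_r\lt(\sZ_{r,t}\bullet_\delta\sZ_{t,T})\rt1
 -X_{r,t}\,\big(p_{t+\delta}\lt\sZ_{t,T}\rt1\big).
\]
Then $R^\delta\to R$ in probability as $\delta\to0$. For the second term this is
because $p_{t+\delta}\to p_t$ in $L^1$. For the first it follows from property~(2).
The test function $p_r\otimes1$ is not compactly supported, but
$\sZ_{r,t}\bullet_\delta\sZ_{t,T}$ has mean density $p_{T-r+\delta}(x'-x)$. So the
contribution from outside a large compact set has small expectation, uniformly
in $\delta\le1$, and the same is true for $\sZ_{r,T}$.

Now condition on $\sZ_{r,t}$, which determines $f_\delta$ and is independent of
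$\sZ_{t,T}$. By \eqref{eq:f} and \eqref{eq:var1}, $R^\delta$ has conditional mean
zero and conditional variance at most
$4\pi J(2)\int_0^\infty\|f_\sigma\|_2^2\,d\sigma$. Fatou's lemma yields
\begin{equation}\label{eq:step1}
 \E R^2\le4\pi J(2)\int_0^\infty\E\|f_\sigma\|_2^2\,d\sigma .
\end{equation}

\head{Step 2. Averaging over the flow before time $t$.}
We have $\E f_\sigma(z)=\int p_t\,g_{\sigma,z}=0$, so $\E f_\sigma(z)^2$ is given by
\eqref{eq:var2}. Write $\tau:=t+\sigma$. Then
$P_{t-b}g_{\sigma,z}(y)=p_{\tau-b}(z-y)-p_\tau(z)$. Expanding the square and using
the semigroup property,
\begin{align*}
 \iint p_{b/2}(y)\big(p_{\tau-b}(z-y)-p_\tau(z)\big)^2\,dz\,dy
 &=p_{2\tau-2b}(0)-2p_{2\tau-b/2}(0)+p_{2\tau}(0)\\
 &\le p_{2\tau-2b}(0)-p_{2\tau}(0)
 =\frac1{4\pi}\Big(\frac1{\tau-b}-\frac1\tau\Big).
\end{align*}
The integral of the last expression over $\tau\in(t,\infty)$ is
$\frac1{4\pi}\log\frac t{t-b}$. Thus \eqref{eq:step1} becomes
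\begin{equation}\label{eq:step2}
 \E R^2\le J(2)\iint_{r<a<b<t}\frac{\sj(b-a)}a\,\log\frac t{t-b}\,da\,db .
\end{equation}

\head{Step 3. Conclusion.}
Put $u:=b-a$, so that $0<u<t$ and $r<a<t-u$, and split
\[
 \log\frac t{t-b}=\log\frac1{1-a/(t-u)}+\log\frac1{1-u/t}.
\]
Let $\kappa:=\int_0^1\log\frac1{1-x}\,\frac{dx}x<\infty$ and $L:=\log t^{-1}$.
Integrating in $a$ first, we bound the double integral in \eqref{eq:step2} by
\[
 \kappa J(t)+\log\frac tr\int_0^t\sj(u)\log\frac1{1-u/t}\,du
 \le\frac CL+\frac{C\kappa}{L^2}\log\frac tr .
\]
Here we used \eqref{eq:j}, which gives $\sj(u)\le C/(uL^2)$ for $u\le t$. Since
$L+\log(t/r)=\log r^{-1}$, the proof is complete.
\end{proof}

\subsection{Concentration of a single block}
Estimates of the following kind are known; see \cite[Corollary~B.3]{GT}. We
include a proof. It integrates the diagrams backwards in time, as in
\cite{CSZ19,CZ,LZ}, and ends with Schur's test for the kernel of Hilbert's
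inequality.

\begin{lemma}\label{lem:block}
There is $c_0=c_0(\vartheta)\in(0,1)$ with the following property. Let
$0<r<t\le e^{-1}$, and suppose that $\ell:=\log(t/r)$ and $L:=\log t^{-1}$ satisfy
$2\le\ell\le c_0L$. Then $W:=X_{r,t}-1$ satisfies
\[
 \E W^2=\frac\ell L+O\Big(\frac1L\Big),\qquad \E W^4\le C\Big(\frac\ell L\Big)^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:varX}, $(\ell-\log2)J(t/2)\le\E W^2\le\ell J(t)$. The first claim
therefore follows from \eqref{eq:j}. We turn to the second.

\head{Step 1. The spatial integrals.}
Fix a diagram $\alpha$ of length $m$, and let $s_k:=a_k-b_{k-1}$ in
\eqref{eq:weight}. We integrate out the pairs $(x_k,y_k)$ in the order
$k=m,\dots,1$. Once the later factors have been bounded, $x_k$ and $y_k$ occur
only in the $k$-th one. The $y_k$-integral equals $1$. If $\alpha_k=\{i,i'\}$, the
$x_k$-integral equals $p(d_k,\,y_{k(i)}-y_{k(i')})\le(2\pi d_k)^{-1}$, where
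\[
 d_k:=(a_k-b_{k(i)})+(a_k-b_{k(i')}).
\]
Clearly $d_1\ge s_1$. For $k\ge2$, one of $i,i'$ is not in $\alpha_{k-1}$, so
$d_k\ge a_k-b_{k-2}\ge s_{k-1}+s_k$. Integrating each duration $b_k-a_k$ over
$(0,t)$, we arrive at
\begin{equation}\label{eq:chain}
 w(\alpha)\le(2J(t))^m\int_r^t\frac{ds_1}{s_1}
 \int_{(0,t)^{m-1}}\prod_{k=2}^m\frac{ds_k}{s_{k-1}+s_k}.
\end{equation}

\head{Step 2. The time integrals.}
Let $\phi(s):=(t/s)^{1/\ell}$, which is at least $1$ on $(0,t)$. As $\ell\ge2$,
\[
 \int_0^t\frac{\phi(s')}{s+s'}\,ds'
 \le\frac1s\int_0^s\phi(s')\,ds'+\int_s^\infty\frac{\phi(s')}{s'}\,ds'
 =\Big(\frac\ell{\ell-1}+\ell\Big)\phi(s)\le2\ell\,\phi(s).
\]
Also $\int_r^t\phi(s)\,ds/s=(e-1)\ell\le2\ell$. Inserting $\phi(s_m)$ in
\eqref{eq:chain} and integrating $s_m,\dots,s_1$ in turn gives
$w(\alpha)\le(4\ell J(t))^m$.

\head{Step 3. Summing over diagrams.}
By \eqref{eq:j}, we may choose $c_0$ so that $24\ell J(t)\le1/2$. There are at
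most $6^m$ diagrams of length $m$ on four labels, so the sums in \eqref{eq:diag}
converge. Write
\[
 \E W^4=\sum_{S\subset\{1,2,3,4\}}(-1)^{4-|S|}\,\E X_{r,t}^{|S|},
\]
and expand each term over the diagrams with labels in $S$. By
inclusion--exclusion, what remains is the sum of $w(\alpha)$ over the diagrams
that use all four labels. These have $m\ge2$. Hence
$\E W^4\le\sum_{m\ge2}(24\ell J(t))^m\le C(\ell/L)^2$.
\end{proof}

\section{The recursion and mass concentration}\label{sec:rec}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
Write $X_k:=X_{t_k,T}$ and $G_k:=X_{t_k,t_{k-1}}$. For $k\ge2$, the variables $G_k$
and $X_{k-1}$ are independent, and Proposition~\ref{prop:dec} gives
\begin{equation}\label{eq:rec}
 X_k=G_kX_{k-1}+R_k,\qquad \|R_k\|_{L^2}\le Ck^{-2}.
\end{equation}

\head{Step 1. Moments of the factors.}
For the block $G_k$ we have $L=(k-1)^4$ and $\ell=k^4-(k-1)^4$, so
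$\ell/L=4/k+O(k^{-2})$. Thus there is $k_0=k_0(\vartheta)\ge1$ such that
Lemma~\ref{lem:block} applies for $k>k_0$. For such $k$, the centered variable
$W_k:=G_k-1$ satisfies
\[
 \E W_k^2=4/k+O(k^{-2}),\qquad \E|W_k|^3\le(\E W_k^4)^{3/4}\le Ck^{-3/2}.
\]
Uniformly in $h\in[3/4,2]$ and $x\ge-1$,
\[
 (1+x)^h\le1+hx+\tfrac12h(h-1)x^2+C|x|^3 .
\]
Indeed, for $|x|\le1/2$ this is Taylor's theorem, and for $|x|>1/2$ every term is
$O(|x|^3)$. Consequently $\E G_k^h\le\exp\big(2h(h-1)/k+Ck^{-3/2}\big)$, and
\begin{equation}\label{eq:prod}
 \prod_{i=k+1}^n\E G_i^h\le C\,(n/k)^{2h(h-1)},\qquad k_0\le k\le n .
\end{equation}

\head{Step 2. Iteration.}
By \eqref{eq:varX}, $\E X_k^2\le C$ for $k\le k_0$. This settles the case
$n\le k_0$. For $n>k_0$, put $q:=\max(h,1)$ and $N(Y):=(\E|Y|^h)^{1/q}$. The
functional $N$ is subadditive: by Minkowski's inequality if $h\ge1$, and by
$|x+y|^h\le|x|^h+|y|^h$ if $h<1$. It is multiplicative on independent variables,
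and $N(Y)\le\|Y\|_{L^2}^{h/q}$. So \eqref{eq:rec} gives
\[
 N(X_k)\le N(G_k)\,N(X_{k-1})+Ck^{-2h/q}.
\]
Iterating down to $N(X_{k_0})\le C$ and using \eqref{eq:prod},
\[
 N(X_n)\le C\sum_{k=k_0}^n(n/k)^{2h(h-1)/q}\,k^{-2h/q}
 =C\,n^{2h(h-1)/q}\sum_{k=k_0}^nk^{-2h^2/q}.
\]
The last sum is bounded, because $2h^2/q\ge9/8$. Therefore
$\E X_n^h\le Cn^{2h(h-1)}$. This is the claim, as $\log t_n^{-1}=n^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Let $x_D$ be the center of $D$, and write $\lambda:=\lambda_m$ and
$r:=\delta_m^2=t_{2^m}$. Since $\delta_m^{-2}\mathbf 1_D\le Cp_r(\cdot-x_D)$, we have
\[
 \rho\le C\,p_r(\cdot-x_D)\lt\sZ_{0,1}\rt1 .
\]
By translation invariance, the right side has the law of $CX_{r,1+r}$. Hence
Proposition~\ref{prop:mom} gives $\E\rho^h\le C\lambda^{h(h-1)/2}$ for
$h\in[3/4,2]$. Taking $h=1\mp\zeta$,
\begin{align*}
 \E\big[\rho\,\mathbf 1_{\{\rho<\lambda^{1/2-\zeta}\}}\big]
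 &\le\lambda^{\zeta(1/2-\zeta)}\,\E\rho^{1-\zeta}\le C\lambda^{-\zeta^2/2},\\
 \E\big[\rho\,\mathbf 1_{\{\rho>\lambda^{1/2+\zeta}\}}\big]
 &\le\lambda^{-\zeta(1/2+\zeta)}\,\E\rho^{1+\zeta}\le C\lambda^{-\zeta^2/2}.
 \qedhere
\end{align*}
\end{proof}

\section{Covering numbers and the logarithmic correction}\label{sec:cov}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\zeta:=\xi/2$.

\head{Step 1. The thick squares carry the mass.}
Partition the plane into half-open squares of side $\delta_m$, and let
$\mathcal D_m$ consist of those that meet $\sQ$. There are at most
$C\delta_m^{-2}$ of them, all contained in $[-1,2]^2$. Call $D\in\mathcal D_m$
\emph{thick} if
\[
 \delta_m^2\lambda_m^{1/2-\zeta}\le\mu(D)\le\delta_m^2\lambda_m^{1/2+\zeta},
\]
and let $M_m$ be the total mass of the squares in $\mathcal D_m$ that are not
thick. By Proposition~\ref{prop:mass}, $\E M_m\le C\lambda_m^{-\zeta^2/2}$, which is
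summable in $m$. So, almost surely,
\[
 M_m\to0\qquad\text{and}\qquad K:=\mu([-1,2]^2)<\infty .
\]
The rest of the argument is deterministic and takes place on this event. For
$\e\le\delta_1$, define $m=m(\e)$ by $\delta_{m+1}<\e\le\delta_m$. Then
$m\to\infty$ as $\e\to0$, and
\[
 \lambda_m/2\le\log\e^{-1}<8\lambda_m .
\]

\head{Step 2. Upper covering bound.}
The thick squares of $\mathcal D_m$ are disjoint, so there are at most
$K\delta_m^{-2}\lambda_m^{-1/2+\zeta}$ of them. Cover each one by at most
$C(\delta_m/\e)^2$ balls of radius $\e$. This uses at most
\[
 CK\,\e^{-2}(\log\e^{-1})^{-1/2+\xi/2}
\]
balls, and leaves uncovered a subset of $\sQ$ of mass at most $M_m$. For all
sufficiently small $\e$ the number of balls is within the bound in (i), and we
let $\mathcal B_\e$ be this family. For the remaining $\e<1/2$ we take
$\mathcal B_\e=\varnothing$. This proves (i).

\head{Step 3. Lower covering bound.}
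Let $\mathcal C$ be a union of at most $\e^{-2}(\log\e^{-1})^{-1/2-\xi}$ balls of
radius $\e$. Each ball meets at most $C(\e/\delta_{m+1})^2$ squares of
$\mathcal D_{m+1}$. Separating the thick squares from the others,
\[
 \mu(\mathcal C\cap\sQ)
 \le M_{m+1}+C(\log\e^{-1})^{-1/2-\xi}\,\lambda_{m+1}^{1/2+\zeta}
 \le M_{m+1}+C(\log\e^{-1})^{-\xi/2}.
\]
The right side does not depend on $\mathcal C$ and tends to zero. This proves (ii).
\end{proof}

\begin{remark}
The constant in Proposition~\ref{prop:mass} does not depend on $\zeta$. So for
large $m$ we may use $\zeta_m:=(3\log m/\log\lambda_m)^{1/2}$ in Step~1, which
gives $\E M_m\le Cm^{-3/2}$. Steps~2 and~3 then prove Theorem~\ref{thm:main} with
$(\log\e^{-1})^{\pm\xi}$ replaced, for small $\e$, by the smaller correction
$\exp\big(\pm2\sqrt{\mathcal L\log\mathcal L}\,\big)$, where
$\mathcal L:=\log\log\e^{-1}$.
\end{remark}

\begin{thebibliography}{99}

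\bibitem{BTZ} Q.~Berger, N.~Turchi and N.~Zygouras,
\emph{Fractional moments of the stochastic heat flow and 2D directed polymers},
arXiv:2608.13359.

\bibitem{BC} L.~Bertini and N.~Cancrini,
\emph{The two-dimensional stochastic heat equation: renormalizing a
multiplicative noise}, J. Phys. A \textbf{31} (1998).

\bibitem{CSZ17} F.~Caravenna, R.~Sun and N.~Zygouras,
\emph{Universality in marginally relevant disordered systems},
Ann. Appl. Probab. \textbf{27} (2017).

\bibitem{CSZ19} F.~Caravenna, R.~Sun and N.~Zygouras,
\emph{On the moments of the $(2+1)$-dimensional directed polymer and stochastic
heat equation in the critical window}, Comm. Math. Phys. \textbf{372} (2019).

\bibitem{CSZ23} F.~Caravenna, R.~Sun and N.~Zygouras,
\emph{The critical 2d stochastic heat flow}, Invent. Math. \textbf{233} (2023).

\bibitem{CSZ25} F.~Caravenna, R.~Sun and N.~Zygouras,
\emph{Singularity and regularity of the critical 2D stochastic heat flow},
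arXiv:2504.06128.

\bibitem{CD} C.~Cosco and A.~Donadini,
\emph{On the central limit theorem for the log-partition function of 2D directed
polymers}, 2025.

\bibitem{CZ} C.~Cosco and O.~Zeitouni,
\emph{Moments of partition functions of 2D Gaussian polymers in the weak disorder
regime I}, Comm. Math. Phys. \textbf{403} (2023).

\bibitem{DS} B.~Duplantier and S.~Sheffield,
\emph{Liouville quantum gravity and KPZ}, Invent. Math. \textbf{185} (2011).

\bibitem{GN} S.~Ganguly and K.~Nam,
\emph{Logarithmic intermittency of the critical 2D SHF}, arXiv:2608.12270.

\bibitem{GQT} Y.~Gu, J.~Quastel and L.-C.~Tsai,
\emph{Moments of the 2D SHE at criticality}, Probab. Math. Phys. \textbf{2} (2021).

\bibitem{GT} Y.~Gu and L.-C.~Tsai,
\emph{Log log fluctuations of the stochastic heat flow}, arXiv:2603.03246.

\bibitem{Huang} J.~Huang,
\emph{Fractional moments of small-ball masses for the stochastic heat flow},
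arXiv:2608.01141.

\bibitem{LX} Z.~Liu and Z.~Xie,
\emph{Moments comparison inequalities for critical 2d stochastic heat flow,
polymers and GMC}, arXiv:2609.12820.

\bibitem{LZ} Z.~Liu and N.~Zygouras,
\emph{On the moments of the mass of shrinking balls under the critical 2d
stochastic heat flow}, arXiv:2410.14601.

\bibitem{Tsai} L.-C.~Tsai,
\emph{Stochastic heat flow by moments}, arXiv:2410.14657.

\end{thebibliography}

\end{document}
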